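\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmu}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{example}[lem]{Example}
\newtheorem*{question}{Question}
\newtheorem*{setup}{Setup}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Nil}{Nil}
\newcommand{\Fg}{\textup{(\textbf{Fg})}}

\title{Filtered deformations and the (Fg)-condition in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field of positive characteristic, a finite dimensional filtered algebra is known to inherit the \Fg-condition from its associated graded algebra if the spectral sequence relating their cohomology collapses. We show that the collapse hypothesis cannot be removed, in any positive characteristic. We also identify a condition on the weights of Hochschild cohomology that forces the collapse. It holds for higher Koszul algebras and in complexity one, and every graded \Fg-algebra violating it gives rise to a counterexample.
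\end{abstract}

\maketitle

\section{Introduction}

The theory of support varieties for finite dimensional algebras \cite{SS,EHTSS} rests on a finiteness property of Hochschild cohomology, the \Fg-condition. For Hopf algebras, this property amounts to the finite generation conjectured by Etingof and Ostrik \cite{EO}.

A standard way to prove such a property for an algebra $\Lambda$ is to choose a filtration for which the cohomology of $\gr\Lambda$ is known, and to lift enough classes through the resulting spectral sequence. This is the strategy of Friedlander and Suslin for finite group schemes \cite{FS}, and of \cite{MPSW,AAPW} for pointed Hopf algebras. In each case the hard part is to produce permanent cycles.

In characteristic zero there need not be enough of them, even for deformations of an exterior algebra; see Example~\ref{ex:jordan}. In characteristic $p$, on the other hand, each differential vanishes on $p$-th powers. This repairs that example, and it leads to the following question.

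\begin{question}
Let $\Lambda$ be a finite dimensional filtered algebra over a field of positive characteristic. If $\gr\Lambda$ satisfies the \Fg-condition, does $\Lambda$?
\end{question}

The closest earlier work is by Nguyen, Wang and Witherspoon \cite{NWW}. They use Frobenius powers to lift finite generation under the additional hypothesis that the spectral sequence collapses. To our knowledge it has remained open whether this hypothesis is needed. Our first result shows that it is.

\begin{thmu}[see Example~\ref{ex:main}]\label{intro1}
Over every algebraically closed field of positive characteristic there is a finite dimensional filtered algebra $\Lambda$, with two simple modules, such that $\gr\Lambda$ satisfies the \Fg-condition and $\Lambda$ does not. One can arrange that the Hochschild cohomology ring of $\Lambda$ modulo nilpotence is not finitely generated.
\end{thmu}

The failure is governed by the internal grading. A Hochschild class of a graded algebra has a \emph{slope}, its internal degree divided by its cohomological degree. We call the algebra \emph{locally pure} if every product of two classes of different slopes is nilpotent; see Definition~\ref{def:pure}.

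\begin{thmu}[see Theorem~\ref{thm:positive}]\label{intro2}
In positive characteristic, if $\gr\Lambda$ satisfies the \Fg-condition and is locally pure, then $\Lambda$ satisfies the \Fg-condition.
\end{thmu}

Theorem~\ref{intro2} applies if $\gr\Lambda$ has complexity at most one, or is Koszul, or is a higher Koszul algebra. The next result shows that its hypothesis is sharp.

\begin{thmu}[see Theorem~\ref{thm:converse}]\label{intro3}
Let $A$ be a finite dimensional graded algebra in positive characteristic which satisfies the \Fg-condition. Then $A$ is locally pure if and only if every filtered $A$-bimodule $M$ has the following property: if $\left(\begin{smallmatrix}A&\gr M\\0&A\end{smallmatrix}\right)$ satisfies the \Fg-condition, then so does $\left(\begin{smallmatrix}A&M\\0&A\end{smallmatrix}\right)$.
\end{thmu}

The idea behind Theorem~\ref{intro3} is that a bimodule glues two copies of the cohomological variety of $A$ along its support. We use the correspondence $(a-a')^p=ab^{p-1}$. Its leading term defines a thickening of the diagonal, which Frobenius powers do not detect, but the correspondence itself generates an infinite equivalence relation. That such relations obstruct the gluing of schemes is well known; see \cite{Ko}. Algebras whose Hochschild cohomology modulo nilpotence is not finitely generated were first found by Xu \cite{Xu}.

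Our counterexamples are not self-injective. We do not answer the question for self-injective algebras or Hopf algebras outside the locally pure case, and in particular we do not settle the conjecture of Etingof and Ostrik.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:tools} provides one tool for lifting classes and one for constructing filtered bimodules. We prove Theorems~\ref{intro2} and~\ref{intro3} in Section~\ref{sec:main}. Section~\ref{sec:examples} contains applications and examples, among them Theorem~\ref{intro1} and an analogue for centers of filtered deformations of commutative domains.

\subsection*{Conventions and notation}

The field $k$ is algebraically closed of characteristic $p>0$, except in Example~\ref{ex:jordan}. Algebras and modules are finite dimensional unless the context says otherwise, and modules are right modules. Gradings are by $\mathbb Z$. We write $\Lambda^e=\Lambda^{\mathrm{op}}\otimes\Lambda$ and $S_\Lambda=\Lambda/\rad\Lambda$.

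\section{Preliminaries}\label{sec:prelim}

In this section we fix terminology and state the known results that we use.

\subsection{The \Fg-condition}

An algebra $\Lambda$ \emph{satisfies the \Fg-condition} if $\HH^*(\Lambda)$ is noetherian and $\Ext^*_\Lambda(S_\Lambda,S_\Lambda)$ is a finitely generated module over it. We put
\[
H(\Lambda)=k\oplus\bigoplus_{i>0}\HH^{2i}(\Lambda).
\]
This is a commutative algebra. If $\Lambda$ satisfies the \Fg-condition, then $H(\Lambda)$ is finitely generated and $\HH^*(\Lambda)$ is finite over it.

\begin{lem}[{\cite[Proposition 2.4]{EHTSS}, \cite[Proposition 4.4]{SS}}]\label{lem:fg}
\leavevmode
\begin{enumerate}
\item Let $H'\subseteq H(\Lambda)$ be a finitely generated graded subalgebra. Then $\Ext^*_\Lambda(S_\Lambda,S_\Lambda)$ is finite over $H'$ if and only if $\HH^*(\Lambda,N)$ is finite over $H'$ for every bimodule $N$. In this case $\Lambda$ satisfies the \Fg-condition.
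\item A homogeneous element of $\HH^*(\Lambda)$ with nilpotent image in $\Ext^*_\Lambda(S_\Lambda,S_\Lambda)$ is nilpotent.
\end{enumerate}
\end{lem}

If $\Gamma$ is graded, then $\HH^*(\Gamma)$ is bigraded. A cochain has \emph{weight} $w$ if it raises internal degree by $w$. From now on, the \emph{degree} of a class means its cohomological degree. A class of degree $n>0$ and weight $w$ has \emph{slope} $w/n$.

\begin{defin}\label{def:pure}
A graded algebra $\Gamma$ is \emph{locally pure} if $xy$ is nilpotent whenever $x,y\in H(\Gamma)$ are bihomogeneous of positive degree and have different slopes.
\end{defin}

\subsection{Filtered algebras}\label{sub:filtered}

A \emph{filtration} on $\Lambda$ is an increasing chain of subspaces $F_i\Lambda$, $i\in\mathbb Z$, which is zero for $i\ll0$ and equal to $\Lambda$ for $i\gg0$, with $1\in F_0\Lambda$ and $F_i\Lambda\cdot F_j\Lambda\subseteq F_{i+j}\Lambda$. This includes the radical filtration $F_{-i}\Lambda=\rad^i\Lambda$. A graded algebra $A$ is filtered by $F_iA=\bigoplus_{j\le i}A_j$.

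Filtered bimodules are defined in the same way. Every bimodule $N$ admits a filtration, for instance $F_iN=\sum_{j+l=i}F_j\Lambda\cdot N\cdot F_l\Lambda$.

For a filtered bimodule $N$, the Hochschild complex $C^*(\Lambda,N)$ has a filtration which is finite in each degree, with associated graded complex $C^*(\gr\Lambda,\gr N)$. We obtain a spectral sequence
\[
E_1(N)=\HH^*(\gr\Lambda,\gr N),\qquad d_r\colon E_r^{n,w}(N)\to E_r^{n+1,w-r}(N),
\]
with $E_\infty(N)=\gr\HH^*(\Lambda,N)$. The cup product makes $E_r=E_r(\Lambda)$ a spectral sequence of graded commutative algebras, and $E_r(N)$ a module over it.

\subsection{Supports of bimodules}\label{sub:support}

Let $A$ satisfy the \Fg-condition, and put $H=H(A)$ and $B=A^e$. By the K\"unneth formula, $H\otimes H$ is a subalgebra of $\HH^*(B)$, and $\Ext^*_B(N,N')$ is finite over $H\otimes H$ for all $A$-bimodules $N,N'$. Here $f\otimes1$ and $1\otimes f$ are the left and right actions of $f$. On the bimodule $A$, both act as $f$.

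Let $I(N)\subseteq H\otimes H$ be the radical of the ideal generated by the homogeneous elements of positive degree that annihilate $\Ext^*_B(N,N)$. By Lemma~\ref{lem:fg}~(2), the ideal $I(S_B)$ is the nilradical.

Let $P_\bullet$ be a projective $B$-bimodule resolution of $B$, with syzygies $\Omega^n$. Represent a homogeneous $\xi\in H\otimes H$ of degree $n>0$ by a map $\Omega^n\to B$. Let $M_\xi$ be the pushout of $\Omega^n\hookrightarrow P_{n-1}$ along this map. It is an extension of $\Omega^{n-1}$ by $B$, so it is projective over $B$ on either side. By \cite[Proposition 4.3]{EHTSS},
\begin{equation}\label{eq:cut}
I(N\otimes_BM_\xi)=\sqrt{I(N)+(\xi)}.
\end{equation}

\subsection{Triangular algebras}

For an $A$-bimodule $M$, put $A[M]=\left(\begin{smallmatrix}A&M\\0&A\end{smallmatrix}\right)$. An $A$-module $X$ gives $A[M]$-modules $X_1$ and $X_2$ through the two diagonal entries. The diagonal entries also give algebra homomorphisms $\pi_1,\pi_2\colon\HH^*(A[M])\to\HH^*(A)$. These preserve weights if $A$ and $M$ are graded.

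\begin{lem}\label{lem:triangular}
Let $\Lambda=A[M]$.
\begin{enumerate}
\item Let $f,g\in\HH^n(A)$ with $n$ even. There is $\zeta\in\HH^n(\Lambda)$ with $\pi_1(\zeta)=f$ and $\pi_2(\zeta)=g$ if and only if $f\otimes1-1\otimes g$ annihilates $\Ext^*_{A^e}(M,M)$.
\item For $A$-modules $X,Y$, we have $\Ext^*_\Lambda(X_i,Y_i)\simeq\Ext^*_A(X,Y)$, with $H(\Lambda)$ acting through $\pi_i$. Moreover, $\Ext^*_\Lambda(X_2,Y_1)=0$ and
\[
\Ext^{*+1}_\Lambda(X_1,Y_2)\simeq\Ext^*_{A^e}(M,\Hom_k(X,Y)),
\]
with $\zeta\in H(\Lambda)$ acting as $1\otimes\pi_2(\zeta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the exactness of
\[
\HH^n(\Lambda)\to\HH^n(A)\oplus\HH^n(A)\to\Ext^n_{A^e}(M,M),
\]
where the second map is the difference of the two actions on the identity of $M$; see \cite{Ci,MP,GS}.

For (2), let $e_1,e_2$ be the diagonal idempotents. We have $X_2=X\otimes^{\mathbf L}_Ae_2\Lambda$, and there is a triangle
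\[
(X\otimes^{\mathbf L}_AM)_2\to X\otimes^{\mathbf L}_Ae_1\Lambda\to X_1\to(X\otimes^{\mathbf L}_AM)_2[1].
\]
Apply $\mathbf R\!\Hom_\Lambda(-,Y_i)$ and use adjunction. The action of $H(\Lambda)$ can be computed on the second argument.
\end{proof}

\section{Some general tools}\label{sec:tools}

The first lemma of this section is the lifting argument of \cite[Lemma 1.6]{FS}, combined with Frobenius powers as in \cite{NWW}. The second lets us prescribe the supports of a filtered bimodule and of its associated graded bimodule at the same time.

\begin{lem}\label{lem:lift}
Let $\Lambda$ be filtered, and assume that $\Gamma=\gr\Lambda$ satisfies the \Fg-condition. Let $x_1,\dots,x_m\in H(\Gamma)$ be bihomogeneous elements of positive degree such that $H(\Gamma)$ is finite over $k[x_1,\dots,x_m]$.
\begin{enumerate}
\item The powers $x_i^{p^{r-1}}$ survive to $E_r$, and $E_r$ is finite over the algebra they generate.
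\item If each $x_i$ has a power which is a permanent cycle, then $\Lambda$ satisfies the \Fg-condition.
\end{enumerate}
\end{lem}

\begin{proof}
If $y\in E_r$ has even degree, then $d_r(y^p)=py^{p-1}d_r(y)=0$. So the stated powers survive. The page $E_r$ is a subquotient of $E_1$ as a module over the noetherian algebra they generate, and $E_1$ is finite over this algebra. This proves (1).

For (2), let $z_i$ be a power of $x_i$ which is a permanent cycle, and let $\zeta_i\in H(\Lambda)$ be a lift. For a filtered bimodule $N$, the $k[z_1,\dots,z_m]$-module $E_\infty(N)$ is a subquotient of the finite module $E_1(N)$. The filtration on $\HH^*(\Lambda,N)$ is finite in each degree, so $\HH^*(\Lambda,N)$ is finite over $k[\zeta_1,\dots,\zeta_m]$. Now apply Lemma~\ref{lem:fg}~(1).
\end{proof}

Let $A$ be graded, and let $\xi\in H(A)\otimes H(A)$ be non-zero and homogeneous for the cohomological degree. We write $\xi^{\mathrm{top}}$ for its component of highest weight.

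\begin{lem}\label{lem:bimodule}
Let $A$ be a graded algebra satisfying the \Fg-condition. Let $\xi_1,\dots,\xi_l\in H(A)\otimes H(A)$ be non-zero and homogeneous of positive degrees. Then there is a filtered $A$-bimodule $N$ with
\[
I(N)=\sqrt{(\xi_1,\dots,\xi_l)}\qquad\text{and}\qquad I(\gr N)=\sqrt{(\xi_1^{\mathrm{top}},\dots,\xi_l^{\mathrm{top}})}.
\]
\end{lem}

\begin{proof}
Put $B=A^e$, and choose the resolution $P_\bullet$ in Section~\ref{sub:support} to be graded. Let $t$ be a central variable of internal degree $1$.

Consider one of the classes $\xi$, of degree $n$ and highest weight $w_0$. Represent its component of weight $w$ by a map $f_w\colon\Omega^n\to B$ raising internal degree by $w$. Then
\[
\sum_wt^{w_0-w}f_w\colon\Omega^n[t]\to B[t]
\]
is homogeneous. The pushout $\mathbf M_\xi$ of $\Omega^n[t]\hookrightarrow P_{n-1}[t]$ along this map is therefore a graded $B[t]$-bimodule. It is projective on either side, and it specializes to $M_\xi$ at $t=1$ and to $M_{\xi^{\mathrm{top}}}$ at $t=0$.

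Now put
\[
\mathbf N=S_B[t]\otimes_{B[t]}\mathbf M_{\xi_1}\otimes_{B[t]}\cdots\otimes_{B[t]}\mathbf M_{\xi_l}.
\]
This is a graded $B[t]$-module which is free of finite rank over $k[t]$. Hence it is the Rees module of a filtration on $N=\mathbf N/(t-1)$, and $\gr N=\mathbf N/t$. Tensor products commute with both specializations. The claim follows from \eqref{eq:cut}, since $I(S_B)$ is the nilradical.
\end{proof}

\section{The \Fg-condition for filtered algebras}\label{sec:main}

We first prove Theorem~\ref{intro2}. We then construct a counterexample from any algebra that is not locally pure, and deduce Theorem~\ref{intro3}.

\subsection{Locally pure algebras}

\begin{thm}\label{thm:positive}
Let $\Lambda$ be a filtered algebra. If $\Gamma=\gr\Lambda$ satisfies the \Fg-condition and is locally pure, then $\Lambda$ satisfies the \Fg-condition.
\end{thm}

\begin{proof}
Take bihomogeneous generators of $H(\Gamma)$ and replace them by suitable powers. This gives elements $x_1,\dots,x_m$ as in Lemma~\ref{lem:lift} such that $x_ix_j=0$ whenever their slopes differ. Let $\mu_1<\dots<\mu_l$ be the slopes that occur, and let $J_a$ be the set of indices $i$ for which $x_i$ has slope $\mu_a$.

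Choose finitely many bihomogeneous generators of $E_1$ over $k[x_1,\dots,x_m]$. Then $E_1$ is spanned by products of a generator with a monomial in the $x_i$, $i\in J_a$, for a single $a$. So there is a constant $c$ such that $E_1$ is concentrated in the union of the \emph{bands}
\[
\{(n,w):|w-\mu_an|\le c\},\qquad 1\le a\le l.
\]
Choose $n_0$ larger than the degrees of the generators, and so large that the bands are disjoint in degrees $n\ge n_0$. In these degrees the following holds:
\begin{equation}\label{eq:bands}
\text{if $i\in J_a$ and $b\ne a$, then $x_i$ annihilates band $b$.}
\end{equation}
The same is true on every page for the powers of $x_i$ that survive to it.

Fix an integer $s>2c+\max_a|\mu_a|$. Let $r\ge s$, and let $(n,w)$ lie in band $b$ with $n\ge n_0$. Then
\[
w-r\le\mu_bn+c-r<\mu_b(n+1)-c.
\]
Hence $d_r$ maps band $b$ into the bands $a<b$.

Put $y_i=x_i^{p^{s-1}}$. By Lemma~\ref{lem:lift}~(1), the page $E_s$ is finite over $k[y_1,\dots,y_m]$. So the submodule $T\subseteq E_s$ of elements annihilated by a power of the ideal $(y_1,\dots,y_m)$ is finite dimensional. Choose $n_1\ge n_0$ such that $T$ vanishes in degrees above $n_1$. Let $z_i$ be a power of $y_i$ of degree at least $n_1$.

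We claim that $d_r$ vanishes in all degrees $n\ge n_1$, for every $r\ge s$. We argue by induction on $r$ and, for fixed $r$, by induction on the band. By the first induction, the $z_i$ survive to $E_r$, and $E_r$ agrees with $E_s$ in degrees above $n_1$.

Let $e\in E_r$ be bihomogeneous of degree $n\ge n_1$ and in band $b$. Suppose that $d_r(e)\ne0$. Then $d_r(e)$ lies in a band $a<b$.
\begin{itemize}
\item If $i\notin J_a$, then $z_id_r(e)=0$ by \eqref{eq:bands}.
\item If $i\in J_a$, then $z_i$ lies in band $a$, so $d_r(z_i)=0$ by the second induction. As $z_ie=0$ by \eqref{eq:bands}, the Leibniz rule gives $z_id_r(e)=0$.
\end{itemize}
Thus $d_r(e)$ is a non-zero element of $T$ of degree above $n_1$. This is a contradiction, and the claim follows.

In particular, all the $z_i$ are permanent cycles, and Lemma~\ref{lem:lift}~(2) applies.
\end{proof}

\subsection{A correspondence of infinite order}\label{sub:corr}

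\begin{setup}
In this subsection, $A$ is a graded algebra which satisfies the \Fg-condition and is not locally pure. We put $H=H(A)$ and fix a finite set $\mathcal X$ of non-zero bihomogeneous generators of $H$ of positive degree.
\end{setup}

There are bihomogeneous elements of different slopes whose product is not nilpotent. By the Nullstellensatz, some algebra homomorphism $v\colon H\to k$ is non-zero on both of them. Let $\mu_-$ and $\mu_+$ be the least and greatest slopes of the elements $x\in\mathcal X$ with $v(x)\ne0$.

If $f$ is bihomogeneous of positive degree and $v(f)\ne0$, then some monomial in $\mathcal X$ of the same bidegree is not killed by $v$. So the slope of $f$ lies in $[\mu_-,\mu_+]$. In particular, $\mu_-<\mu_+$.

Choose an integer $\nu>0$ with $\nu\mu_\pm\in\mathbb Z$. For $f$ of degree $n$ and weight $w$, put
\[
\alpha(f)=\nu(w-\mu_-n)\qquad\text{and}\qquad\beta(f)=\nu(\mu_+n-w).
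\]
These integers are non-negative when $v(f)\ne0$. We thus have an algebra homomorphism
\[
\varphi\colon H\to k[a,b],\qquad\varphi(f)=v(f)\,a^{\alpha(f)}b^{\beta(f)}\quad\text{for bihomogeneous }f.
\]
The total degree of $\varphi(f)$ is $\nu(\mu_+-\mu_-)n$. For fixed $n$, its degree in $a$ is strictly increasing in $w$. In particular, the kernel of $\varphi$ is bihomogeneous.

Taking scalar multiples of powers of generators of slopes $\mu_+$ and $\mu_-$, we find bihomogeneous $y,z\in H$ of the same degree with $\varphi(y)=a^m$ and $\varphi(z)=b^m$ for some $m>0$. Hence $k[a,b]$ is finite over $H$.

Now consider the ring
\[
\mathcal O=k[a,a',b]\big/\bigl((a-a')^p-ab^{p-1}\bigr).
\]
It is a domain, since its relation reads $a'^{\,p}=a^p-ab^{p-1}$ and the right hand side is not a $p$-th power. Define
\[
\psi\colon H\otimes H\to\mathcal O,\qquad\psi(f\otimes g)=\varphi(f)(a,b)\cdot\varphi(g)(a',b),
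\]
and write $\delta(f)=f\otimes1-1\otimes f$. The next two lemmas show that the correspondence defined by $\psi$ degenerates into the diagonal, but has very few invariant functions.

\begin{lem}\label{lem:leading}
For each $x\in\mathcal X$ there is a homogeneous element $\xi_x\in\ker\psi$ of the form
\[
\xi_x=\delta(x)^{pm^2}+(\text{terms of strictly smaller weight}).
\]
\end{lem}

\begin{proof}
If $v(x)=0$ or $\alpha(x)=0$, then $\psi(\delta(x))=0$, and we take $\xi_x=\delta(x)^{pm^2}$. Otherwise let $x$ have degree $n$ and weight $w$, and put $\alpha=\alpha(x)$ and $\beta=\beta(x)$. In $\mathcal O$ we have $\psi(\delta(x))^p=g$, where
\[
g=v(x)^p\bigl(a^{p\alpha}-(a^p-ab^{p-1})^\alpha\bigr)b^{p\beta}\in k[a,b].
\]
The polynomial $g$ is homogeneous of total degree $p(\alpha+\beta)$, and its degree in $a$ is less than $p\alpha$.

The ring $k[a,b]$ is free of rank $m^2$ over $k[a^m,b^m]$, with a basis of monomials. Let
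\[
X^{m^2}+\sum_{i=1}^{m^2}c_iX^{m^2-i}
\]
be the characteristic polynomial of multiplication by $g$. Up to sign, $c_i$ is a sum of principal $i\times i$ minors, in which the degrees of the basis elements cancel. So $c_i$ is homogeneous of total degree $ip(\alpha+\beta)$, and its degree in $a$ is less than $ip\alpha$.

Let $C_i\in H$ be obtained from $c_i$ by substituting $y$ for $a^m$ and $z$ for $b^m$. Then $\varphi(C_i)=c_i$. Moreover, $C_i$ has degree $ipn$, and each of its monomials has weight less than $ipw$. The element
\[
\xi_x=\delta(x)^{pm^2}+\sum_{i=1}^{m^2}(C_i\otimes1)\,\delta(x)^{p(m^2-i)}
\]
therefore has the required form. It lies in $\ker\psi$ by the Cayley--Hamilton theorem.
\end{proof}

\begin{lem}\label{lem:invariants}
If $f\in H$ is homogeneous and $\delta(f)\in\ker\psi$, then $\varphi(f)\in k[b]$.
\end{lem}

\begin{proof}
Put $G(a)=\varphi(f)(a,1)$. There is a homomorphism $\mathcal O\to k[u]$ given by $b\mapsto1$, $a\mapsto u^p$ and $a'\mapsto u^p-u$. Applying it to $\psi(\delta(f))=0$, we obtain
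\[
G(u^p)=G(u^p-u).
\]
Differentiation gives $G'(u^p-u)=0$. Hence $G=G_1^p$ for a polynomial $G_1$, and $G_1$ satisfies the same identity. By induction on the degree, $G$ is constant. Since $\varphi(f)$ is homogeneous, it lies in $k[b]$.
\end{proof}

We can now construct the counterexamples.

\begin{prop}\label{prop:counter}
There is a filtered $A$-bimodule $M$ such that the following statements hold:
\begin{enumerate}
\item $A[\gr M]$ satisfies the \Fg-condition.
\item $A[M]$ does not satisfy the \Fg-condition.
\item If $H/\Nil$ is a domain of dimension at least $3$, then $\HH^*(A[M])$ modulo nilpotence is not a finitely generated algebra.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:bimodule} to the following elements of $\ker\psi$:
\begin{itemize}
\item the $\xi_x$, for those $x\in\mathcal X$ for which $\delta(x)$ is not nilpotent;
\item $f\otimes1$ and $1\otimes f$, for $f$ in a finite set of non-zero bihomogeneous generators of $\ker\varphi$.
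\end{itemize}
Let $N$ be the resulting filtered bimodule. Since $\ker\psi$ is prime, we have
\begin{equation}\label{eq:I}
I(N)\subseteq\ker\psi\qquad\text{and}\qquad\delta(x)\in I(\gr N)\quad\text{for all }x\in\mathcal X.
\end{equation}
Put $M=A\oplus N$, and write $\Lambda=A[M]$, $\Gamma=A[\gr M]$ and $S=S_A$.

(1) By \eqref{eq:I}, there is a power $q$ of $p$ such that $\delta(x^q)=\delta(x)^q$ acts as zero on $\gr N$ for all $x\in\mathcal X$. It also acts as zero on $A$. By Lemma~\ref{lem:triangular}~(1), there are classes $\zeta_x\in H(\Gamma)$ with $\pi_1(\zeta_x)=\pi_2(\zeta_x)=x^q$.

Let $H_q\subseteq H$ be generated by the elements $x^q$, so that $H$ is finite over $H_q$. Then $\Ext^*_A(S,S)$ is finite over $H_q$. The module
\[
\Ext^*_{A^e}(\gr M,\Hom_k(S,S))
\]
is finite over $H_q\otimes H_q$ and is annihilated by all $\delta(x^q)$. Hence it is finite over $1\otimes H_q$. As $S_\Gamma=S_1\oplus S_2$, Lemma~\ref{lem:triangular}~(2) shows that $\Ext^*_\Gamma(S_\Gamma,S_\Gamma)$ is finite over the algebra generated by the $\zeta_x$. So $\Gamma$ satisfies the \Fg-condition by Lemma~\ref{lem:fg}~(1).

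(2) Put $H'=\pi_1(H(\Lambda))\subseteq H$. Let $\zeta\in H(\Lambda)$ be homogeneous of positive degree, with $\pi_1(\zeta)=f$ and $\pi_2(\zeta)=g$. By Lemma~\ref{lem:triangular}~(1), the element $f\otimes1-1\otimes g$ acts as zero on both summands of $M$. The summand $A$ gives $f=g$. The summand $N$ then gives $\delta(f)\in I(N)\subseteq\ker\psi$. By Lemma~\ref{lem:invariants}, we have $\varphi(H')\subseteq k[b]$. Since $k[a,b]$ is finite over $H$, we conclude that
\begin{equation}\label{eq:notfinite}
H/\Nil\ \text{ is not a finite $H'$-module.}
\end{equation}

Suppose that $\Lambda$ satisfies the \Fg-condition. Then $H'$ is finitely generated, and $\Ext^*_A(S,S)\simeq\Ext^*_\Lambda(S_1,S_1)$ is finite over it. By Lemma~\ref{lem:fg}~(1), the ring $\HH^*(A)$ is finite over $H'$, and hence so is $H$. This contradicts \eqref{eq:notfinite}.

(3) For dimension reasons, $\ker\varphi$ contains a bihomogeneous element $f$ which is not nilpotent. Both $f\otimes1$ and $1\otimes f$ lie in $I(N)$. After replacing $f$ by a power, we may assume that they act as zero on $N$. For every homogeneous $g\in H$, the element $\delta(fg)$ then acts as zero on $M$. So $fH\subseteq H'$ by Lemma~\ref{lem:triangular}~(1).

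Suppose that $\HH^*(\Lambda)$ is finitely generated modulo nilpotence. Then so are its even part $H(\Lambda)$ and the quotient $H'$ of $H(\Lambda)$. Since $H/\Nil$ is a domain, multiplication by $f$ identifies it with an ideal of the noetherian ring $H'/\Nil$. This again contradicts \eqref{eq:notfinite}.
\end{proof}

\subsection{The characterization}

For a graded algebra $A$ and a filtered bimodule $M$, we filter $A[M]$ entrywise. Then $\gr A[M]=A[\gr M]$.

\begin{thm}\label{thm:converse}
Let $A$ be a graded algebra satisfying the \Fg-condition. The following statements are equivalent:
\begin{enumerate}
\item $A$ is locally pure.
\item For every filtered bimodule $M$ such that $A[\gr M]$ satisfies the \Fg-condition, so does $A[M]$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:counter} shows that (2) implies (1).

Assume (1), and put $\Gamma=A[\gr M]$. Let $x,y\in H(\Gamma)$ be bihomogeneous of different slopes. Then $\pi_1(xy)$ and $\pi_2(xy)$ are nilpotent. By Lemma~\ref{lem:triangular}~(2), the class $xy$ acts nilpotently on every simple $\Gamma$-module, so it is nilpotent by Lemma~\ref{lem:fg}~(2). Hence $\Gamma$ is locally pure, and (2) follows from Theorem~\ref{thm:positive}.
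\end{proof}

\section{Applications and examples}\label{sec:examples}

We begin with the algebras promised in Theorem~\ref{intro1}.

\begin{example}\label{ex:main}
Let $j\ge2$, and give $y$ internal degree $1$. The algebra $k[y]/(y^j)$ satisfies the \Fg-condition. Its Hochschild cohomology modulo nilpotence is a polynomial ring in one variable, and it has a non-nilpotent class of degree $2$ and weight $-j$; see e.g.\ \cite[Section 5]{BO}.

By the K\"unneth formula, the algebra
\[
A=k[y,z]/(y^2,z^3)
\]
with its standard grading satisfies the \Fg-condition. It has classes of slopes $-1$ and $-3/2$ whose product is not nilpotent. Proposition~\ref{prop:counter} thus gives a filtered algebra $\Lambda=A[M]$ with two simple modules, which fails the \Fg-condition although $\gr\Lambda$ satisfies it. After shifting the filtration on $M$, we may assume that $F_{-1}\Lambda=0$ and $F_0\Lambda=k\times k$.

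If we start instead from $A=k[y,z,w]/(y^2,z^3,w^3)$, then $H(A)/\Nil$ is a domain of dimension $3$. In this case $\HH^*(\Lambda)$ modulo nilpotence is not finitely generated. This proves Theorem~\ref{intro1}.
\end{example}

\begin{remark}
By Lemma~\ref{lem:lift}, the spectral sequence of such an algebra $\Lambda$ has non-zero differentials on infinitely many pages. Moreover, the Rees algebra of $\Lambda$ is a flat family over the affine line whose fibre satisfies the \Fg-condition only at the origin. So the condition is not open, even over $\overline{\mathbb F}_p$.
\end{remark}

We turn to the positive side. Following \cite{HS}, a non-negatively graded algebra $\Gamma$ is \emph{$n$-$T$-Koszul} if $\Gamma_0$ has finite global dimension, $T$ is a tilting $\Gamma_0$-module, and $\Ext^i_\Gamma(T,T)$ is concentrated in weight $-i/n$ for all $i$. Its dual is $\Gamma^!=\Ext^*_\Gamma(T,T)$. Koszul algebras are the case where $n=1$ and $T=\Gamma_0$ is semisimple.

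\begin{cor}\label{cor:koszul}
Let $\Lambda$ be filtered, and put $\Gamma=\gr\Lambda$. Then $\Lambda$ satisfies the \Fg-condition in each of the following cases:
\begin{enumerate}
\item $\Gamma$ satisfies the \Fg-condition and $H(\Gamma)$ has Krull dimension at most one.
\item Possibly after reversing its grading, $\Gamma$ is $n$-$T$-Koszul, and $\Gamma^!$ is module finite over its graded center, which is noetherian.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Suppose that $x$ and $y$ have different slopes and that $xy$ is not nilpotent. Then the monomials $x^iy^j$ are non-zero and have distinct bidegrees. So $x$ and $y$ are algebraically independent, which is excluded. Hence $\Gamma$ is locally pure.

(2) By \cite[Theorem 1]{HS}, the hypothesis on $\Gamma^!$ is equivalent to the \Fg-condition for $\Gamma$. A Hochschild class of slope different from $-1/n$ acts as zero on $T$. It therefore acts nilpotently on every object of the thick subcategory generated by $T$, which is the whole bounded derived category. Such a class is nilpotent by Lemma~\ref{lem:fg}~(2), so $\Gamma$ is locally pure. Reversing the grading does not affect this property.

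In both cases we conclude by Theorem~\ref{thm:positive}.
\end{proof}

In particular, an algebra satisfies the \Fg-condition whenever the graded algebra of its radical filtration is Koszul and satisfies it. Corollary~\ref{cor:koszul} also covers all filtered deformations of trivial extensions of $n$-representation tame algebras; see \cite[Theorem 2]{HS} and its proof.

The next example, mentioned in the introduction, shows how the characteristic enters the question.

\begin{example}\label{ex:jordan}
Let $k$ have arbitrary characteristic, and consider
\[
\Lambda=k\langle y,z\rangle/(y^2,\ yz+zy,\ z^2-yz).
\]
Giving $y$ and $z$ filtration degrees $1$ and $2$ makes $\gr\Lambda$ an exterior algebra. With its path length grading, $\Lambda$ is Koszul, and its dual is the Jordan plane $k\langle Y,Z\rangle/(YZ-ZY+Z^2)$. The center of the Jordan plane is $k$ in characteristic zero and $k[Y^p,Z^p]$ in characteristic $p$. By \cite[Theorem 1.3]{ES}, the algebra $\Lambda$ satisfies the \Fg-condition exactly when the characteristic is positive.
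\end{example}

Under Koszul duality, the \Fg-condition corresponds to finiteness over the center. Etingof asked whether a filtered deformation of a finitely generated commutative domain in positive characteristic satisfies a polynomial identity; see \cite{CEW,Be}. We end by showing that the stronger conclusion, finiteness over the center, fails. The cause is again an infinite equivalence relation. The comparison of multiplicities in the proof comes from the theory of common composites of polynomials \cite{BWZ}.

\begin{prop}
There is an infinite dimensional filtered algebra $R$ such that $\gr R$ is a finitely generated commutative domain of dimension two, the center of $R$ is not noetherian, and $R$ is not module finite over its center.
\end{prop}

\begin{proof}
Let $U=k\langle z,d\rangle/(zd-dz-d)$, with basis $d^iz^j$ and its standard filtration. Then $dU$ is an ideal, and $U/dU=k[z]$. Put $f=z^2(z-1)$ and $R=k[f]+dU$. With the induced filtration,
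\[
\gr R=k[z^3]\oplus d\,k[z,d]=k[z^3,d,dz,dz^2].
\]

We have $[z,d^i]=id^i$ and $g(z)d=d\,g(z+1)$. So the center of $U$ is $Z=k[z^p-z,d^p]$. Since $R$ contains a non-zero ideal of the domain $U$, the center of $R$ is
\[
R\cap Z=\bigl(k[f]\cap k[z^p-z]\bigr)\oplus d^pZ.
\]

Let $F$ be a non-zero polynomial vanishing to order $e>0$ at $0$. Then $F(f)$ vanishes to order $2e$ at $z=0$ and to order $e$ at $z=1$. So $F(f)$ is not invariant under $z\mapsto z+1$. This shows that $k[f]\cap k[z^p-z]=k$.

The center of $R$ is therefore $k\oplus d^pZ$. This ring is not noetherian, since $d^pZ/d^{2p}Z$ is infinite dimensional. Finally, the center acts through $k$ on the infinite dimensional quotient $R/dU=k[f]$, so $R$ is not module finite over it.
\end{proof}

\end{document}
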